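\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\uCH}{\underline{\CH}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
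\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\noindent{\Large\bf Intersection cohomology of matroids under degeneration}\\

{\small
\begin{quote}
We write the $Z$-polynomial of a valuated matroid as a sum of $\gamma$-positive local terms indexed by lattice points.
This proves the $Z$-polynomial half of Nasr's monotonicity conjecture for every weak map that comes from a regular
decomposition of a base polytope, and in particular for every degeneration of hyperplane arrangements.
The inequality holds for $\gamma$-vectors, and it also holds equivariantly.
For the Kazhdan--Lusztig polynomial, we prove the analogue of Kalai's inequality, and we settle the linear coefficient for all weak maps.
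Finally, we show that these inequalities cannot be explained by a functor, which answers a question of Elias, Miyata, Proudfoot, and Vecchi.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $M$ and $N$ be matroids of rank $d$ on a finite set $E$. We say that there is a {\bf weak map} $M\to N$ if every basis of $N$
is a basis of $M$. One thinks of $N$ as a more special configuration than $M$, and expects its invariants to be smaller.
We will use the following small case to illustrate our constructions.

\begin{example}\label{oct1}
Let $M=U_{2,4}$ on $E=\{1,2,3,4\}$. Let $N$ be obtained by making $3$ and $4$ parallel, and $N'$ by making $1$ and $2$ parallel.
The base polytope of $M$ is an octahedron, which is the union of the base polytopes of $N$ and $N'$.
The $Z$-polynomials are $Z_M(t)=1+4t+t^2$ and $Z_N(t)=1+3t+t^2$. We will see that their difference $t$ is
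a local invariant of the discarded piece $N'$.
\end{example}

For polynomials $f$ and $g$, we write $f\geq g$ if $f-g$ has non-negative coefficients.
The invariants that are known to decrease along weak maps include the following.
\begin{itemize}
\item The {\bf Whitney numbers} of both kinds, by work of Lucas \cite{Lucas}.
\item The {\bf flag \boldmath{$h$}-vector} of the lattice of flats, by work of Liu and Mason \cite{LM}.
\item The {\bf Chow polynomial} and the {\bf augmented Chow polynomial}, by work of Elias, Miyata, Proudfoot, and Vecchi \cite[Section 8.4]{EMPV}.
\end{itemize}
The {\bf Kazhdan--Lusztig polynomial} $P_M(t)$ \cite{EPW} and the {\bf \boldmath{$Z$}-polynomial} $Z_M(t)$ \cite{PXY} are more delicate.
Their coefficients are alternating sums of numbers of flags of flats. They are non-negative because $Z_M(t)$ is the Poincar\'e polynomial of the
intersection cohomology module $\IH(M)$, and $P_M(t)$ is that of its stalk $\IH(M)_\varnothing$ \cite{BHMPW2}.
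The next conjecture is due to Nasr, and is recorded in \cite[Conjecture 8.22]{EMPV}.

\begin{conjecture}\label{conj}
For any weak map $M\to N$, we have $P_M(t)\geq P_N(t)$ and $Z_M(t)\geq Z_N(t)$.
\end{conjecture}

Both inequalities are known when $M$ is obtained from $N$ by relaxing stressed hyperplanes \cite{FNV}; see also \cite{LNR,KNPV}.
Recently, Braden, Huh, Matherne, Proudfoot, and Wang proved the inequality for $Z$-polynomials when the base polytope of $N$
is a face of the base polytope of $M$ \cite[Section 1.4]{BHMPW3}.

Our main purpose is to prove the inequality for $Z$-polynomials for all weak maps that arise from geometry, classical or tropical.
A valuation $\nu$ on the bases of $M$ determines a matroid $M[w]$ for each $w\in\R^E$, whose bases minimize $\nu(B)+\sum_{e\in B}w_e$.
We call $M\to N$ {\bf tropical} if $N=M[0]$ for some $\nu$, or equivalently if $N$ is a face of a regular decomposition of $M$.
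This class contains every specialization of hyperplane arrangements and every reduction modulo a prime. It also contains
every weak map whose source is uniform or whose target is paving, with no realizability hypothesis (Example \ref{examples}).
For any integer valuation, we will establish the formula (Theorem \ref{main})
\begin{equation}\label{intro formula}
Z_M(t)=\sum_{w\in\N^E}\ell_{M[w],\,\supp w}(t).
\end{equation}
The term $w=0$ is $Z_{M[0]}(t)$, and every term is a non-negative integer combination of the polynomials $t^i(1+t)^{d-2i}$.
Thus $Z_M(t)-Z_N(t)$ is non-negative, unimodal, and even $\gamma$-positive for every tropical weak map.
In particular, the intersection Betti numbers of arrangement Schubert varieties are lower semicontinuous on the Grassmannian (Corollary \ref{semicont}).
We also lift Equation \eqref{intro formula} to an isomorphism of representations of the symmetry group of $\nu$, which
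exhibits $\IH(N)$ as a summand of $\IH(M)$ (Theorem \ref{equivariant}).

The local terms are the local $h$-polynomials of \cite{BHMPW3}, which measure the effect of deleting elements from a matroid and are
modeled on those of Stanley \cite{Stanley}. What is new is that they also govern degenerations.
Valuativity expresses $Z_M(t)$ as an Euler integral of $Z_{M[w]}(t)$ over the positive orthant. We cut the orthant into half-open unit cubes,
and find that the integral over each cube is a local $h$-polynomial.\\

For the Kazhdan--Lusztig polynomial, our results are less complete. We prove that
$$P_M(t)\geq P_{M^F}(t)\,P_{M_F}(t)$$
for every flat $F$ (Theorem \ref{Kalai}). This strengthens the inequality $P_M(t)\geq P_{M_F}(t)$ of \cite[Theorem 1.4]{BHMPW2},
and it is the matroid analogue of Kalai's inequality for polytopes \cite{BM}.
It implies that $P_M(t)\geq P_N(t)$ for any face $N$ of a decomposition whose dual complex is a tree (Corollary \ref{tree}).
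By a different argument, we show that the linear coefficient of $P_M(t)$ decreases along \emph{every} weak map (Theorem \ref{linear}).
Consequently, Conjecture \ref{conj} holds in rank at most $4$, and it holds for tropical weak maps in rank $5$.

We do not prove Conjecture \ref{conj} in full. The local terms for $P_M(t)$ can be negative (Remark \ref{negative}),
and there are weak maps that are not compositions of tropical ones (Remark \ref{nontropical}).\\

Lastly, we address \cite[Remark 8.23]{EMPV}, which proposes to explain Conjecture \ref{conj} by making $\IH(M)$ and $\IH(M)_\varnothing$
into functors that take weak maps to surjections. We show that there are no such functors extending the usual actions of automorphism groups,
and that $\IH(M)_\varnothing$ cannot be made into a categorical valuative invariant (Theorem \ref{no functor}).

\section{Polynomials and modules}
In this section we fix notation and collect the known results that we will use.

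\subsection{Basics}
Let $M$ be a matroid on $E$. For $S\subset E$, we write $M^S$ for the restriction to $S$ and $M_S$ for the contraction of $S$,
and we put $M^T_S:=(M^T)_S$ when $S\subset T$. Direct sums of matroids are denoted by $\sqcup$, and $\crk S:=\rk E-\rk S$.
Let $v_S\in\R^E$ be the indicator vector of $S$, and for $x\in\R^E$ let $x(S):=\sum_{e\in S}x_e$.
The {\bf base polytope} $\Delta(M)$ is the convex hull of the vectors $v_B$, where $B$ is a basis.
If $\varnothing=J_0\subset J_1\subset\cdots\subset J_k\subset J_{k+1}=E$ and $\lambda_1,\ldots,\lambda_k>0$, then the greedy algorithm shows that
$\sum\lambda_i\,x(J_i)$ is maximized on the face of $\Delta(M)$ that is the base polytope of
\begin{equation}\label{face}
M^{J_1}_{J_0}\sqcup M^{J_2}_{J_1}\sqcup\cdots\sqcup M^{J_{k+1}}_{J_k}.
\end{equation}
A {\bf decomposition} of $M$ is a polyhedral subdivision of $\Delta(M)$ into base polytopes, whose matroids are called the {\bf faces} of the decomposition.
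A face is {\bf internal} if it does not lie in the boundary of $\Delta(M)$.

We put $P_M(t)=0$ if $M$ has a loop and $P_M(t)=1$ if $E=\varnothing$. In all other cases, $P_M(t)$ is the unique polynomial of degree less than $(\rk M)/2$ for which
$$Z_M(t):=\sum_{S\subset E}t^{\rk S}P_{M_S}(t)$$
satisfies $Z_M(t)=t^{\rk M}Z_M(t^{-1})$. We use this formula for $Z_M(t)$ even if $M$ has loops.
Only flats contribute to the sum, so $Z_M(t)$ depends only on the lattice of flats.
Both polynomials are multiplicative under direct sums, and both have non-negative coefficients \cite[Theorem 1.2]{BHMPW2}.
Both are {\bf valuative}, meaning that they respect all linear relations among indicator functions of base polytopes;
see \cite[Theorem 8.8]{AS} and \cite[Theorem 9.3]{FS}.

Let $\tau(M)\geq 0$ be the coefficient of $t^{(\rk M-1)/2}$ in $P_M(t)$, which is zero if the rank is even.
For $e\in E$, let $\cS_e(M)$ be the set of flats $F$ such that $e\notin F$ and $F\cup e$ is a flat.
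The following result is \cite[Theorem 2.8]{BV}.

\begin{theorem}\label{deletion}
If $e$ is not a coloop of $M$, then
\begin{align}
Z_M(t)&=Z_{M\setminus e}(t)+\sum_{F\in\cS_e(M)}\tau(M_{F\cup e})\,t^{(\crk F)/2}Z_{M^F}(t),\label{Zdel}\\
P_M(t)+t^{\rk e}P_{M_e}(t)&=P_{M\setminus e}(t)+\sum_{F\in\cS_e(M)}\tau(M_{F\cup e})\,t^{(\crk F)/2}P_{M^F}(t).\label{Pdel}
\end{align}
\end{theorem}

\begin{remark}
The theorem is stated in \cite{BV} for simple matroids, but the general case follows.
If $e$ is a loop or is parallel to another element, then $\cS_e(M)$ is empty and both equations are immediate.
If $M$ has a loop other than $e$, then every term of \eqref{Pdel} is zero. In the remaining cases, we may pass to the simplification.
\end{remark}

\subsection{Intersection cohomology}\label{sec:IH}
The {\bf graded M\"obius algebra} $\HH(M)$ has a $\Q$-basis $\{y_F\}$ indexed by flats, with $\deg y_F=\rk F$. The product $y_Fy_G$ equals $y_{F\vee G}$ if
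$\rk F+\rk G=\rk(F\vee G)$, and is zero otherwise. For a non-loop $e$, let $y_e$ be the basis element indexed by the closure of $e$.
These elements generate the graded maximal ideal $\mm$.
The module $\IH(M)$ depends only on the lattice of flats, and it carries an action of $\Aut(M)$.
For loopless $M$, we put $\IH(M)_\varnothing:=\IH(M)/\mm\IH(M)$.
We will use the following facts from \cite[Sections 1 and 6]{BHMPW2}, where $M$ is loopless of rank $d$.
\begin{itemize}
\item[(IH1)] We have $\HH(M)\subset\IH(M)\subset\CH(M)$, where $\CH(M)$ is the augmented Chow ring.
As a graded $\HH(M)$-module, $\IH(M)$ is an indecomposable direct summand of $\CH(M)$.
\item[(IH2)] The module $\IH(M)$ satisfies Poincar\'e duality, hard Lefschetz, and the Hodge--Riemann relations with respect to $\sum_e y_e$.
\item[(IH3)] For each flat $F$, there is a canonical isomorphism $y_F\IH(M)\cong\IH(M_F)$, which lowers degrees by $\rk F$ and commutes with $y_e$ for $e\notin F$.
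\item[(IH4)] For $g\in\Aut(M)$, let $Z^g_M(t)$ and $P^g_M(t)$ be the graded traces of $g$ on $\IH(M)$ and $\IH(M)_\varnothing$.
Then $\deg P^g_M(t)<d/2$ if $d>0$, and
$$t^dZ^g_M(t^{-1})=Z^g_M(t)=\sum_{gF=F}t^{\rk F}P^g_{M_F}(t),$$
where the sum is over flats. When $g$ is the identity, we recover $Z_M(t)$ and $P_M(t)$.
\end{itemize}
The conditions in (IH4) determine the traces recursively. It follows that $Z^g_M(t)$ is multiplicative under direct sums of $g$-stable summands.

For a flat $F$, we regard $\IH(M^F)$ as an $\HH(M)$-module on which $y_e$ acts by zero for $e\notin F$.
For any graded $\HH(M)$-module $X$ and any flat $G$, let $L_G(X)$ be the image of the map
$$\{x\in y_GX\mid \mm x=0\}\to y_GX/\mm y_GX,$$
with degrees lowered by $\rk G$. This additive functor is taken from \cite[Section 1]{BHMPW3}.

\begin{lemma}\label{Fitting}
The space $L_G(\IH(M^F))$ has basis $y_F$ if $G=F$, and is zero otherwise.
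If $X$ is a finite direct sum of shifts of modules $\IH(M^F)$, then any graded endomorphism of $X$ that is bijective on every $L_G(X)$ is bijective.
\end{lemma}

\begin{proof}
The first claim is clear unless $G\subsetneq F$. In that case, $y_G\IH(M^F)\cong\IH(M^F_G)$ is generated strictly below its middle degree.
By Poincar\'e duality, the elements killed by $\mm$ lie strictly above the middle degree, so their image is zero.

For the second claim, Fitting's lemma says that the kernel $X_0$ of a high power of the endomorphism is a direct summand of $X$.
The endomorphism is both nilpotent and injective on $L_G(X_0)$, so $L_G(X_0)=0$ for all $G$.
By the Krull--Schmidt theorem, $X_0$ is itself a sum of shifts of modules $\IH(M^F)$, and therefore $X_0=0$.
\end{proof}

\section{Valuated matroids}
The goal of this section is Proposition \ref{Euler}, a linear relation among the base polytopes of the matroids determined by a valuation.

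\subsection{Tropical weak maps}
A {\bf valuation} on $M$ is a function $\nu$ from the bases of $M$ to $\Z$ with the following property \cite{DW}.
For any bases $B,B'$ and any $a\in B\setminus B'$, there is some $b\in B'\setminus B$ such that $B-a+b$ and $B'-b+a$ are bases and
$$\nu(B)+\nu(B')\geq\nu(B-a+b)+\nu(B'-b+a).$$
For $w\in\R^E$, the bases that minimize $\nu(B)+w(B)$ are the bases of a matroid $M[w]$. Moreover, a basis $B$ of $M$ is a basis of $M[w]$ if and only if
\begin{equation}\label{local}
w_a-w_b\leq\nu(B-a+b)-\nu(B)
\end{equation}
whenever $a\in B$, $b\notin B$, and $B-a+b$ is a basis of $M$ \cite[Section 5.2]{Murota}.

A weak map $M\to N$ is {\bf tropical} if $N=M[0]$ for some valuation on $M$.
Real-valued valuations are exactly the height functions that induce decompositions of $M$ \cite[Section 2]{Speyer}; these are the {\bf regular} decompositions,
and their faces are the matroids $M[w]$. Adding a linear function to $\nu$ moves any given face to $w=0$.
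Once an element $b$ has been chosen in each instance of the exchange property, the conditions on $\nu$ are finitely many
homogeneous linear equations and inequalities with integer coefficients. A real solution can therefore be replaced by an integer one.
Thus $M\to N$ is tropical if and only if $N$ is a face of a regular decomposition of $M$.

\begin{example}\label{examples}
The following weak maps are tropical.
\begin{enumerate}
\item Let $K$ be a field with a discrete valuation, and let $M$ be the matroid of a subspace $V\subset K^E$.
The valuations of the Pl\"ucker coordinates of $V$ form a valuation on $M$, and $M[0]$ is the matroid of the reduction of $V$ to the residue field.
For $K=\CC((s))$ this is a limit of a family of arrangements, and for $K=\Q$ it is a reduction modulo a prime.
\item If $\Delta(N)$ is a face of $\Delta(M)$, we may take $\nu$ to be linear.
\item If $M$ is uniform of rank $d$ and $N$ is arbitrary, we may take $\nu(B)=d-\rk_N B$ \cite[Section 4]{Speyer}.
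\item If $N$ is paving and $M$ is arbitrary, we may take $\nu$ to be $0$ on the bases of $N$ and $1$ on the other bases of $M$.
Indeed, it is enough to check the exchange property when $I=B\cap B'$ has $d-2$ elements \cite[Section 5.2]{Murota}.
The rank $2$ matroid $N_I$ is loopless, and its parallel classes are unions of those of $M_I$.
Putting $\nu=\infty$ on non-bases, the function $(a,b)\mapsto\nu(I+a+b)$ is therefore ultrametric, and the exchange property follows.
\end{enumerate}
\end{example}

\begin{remark}\label{nontropical}
Kashiwabara \cite{Kashiwabara} found a proper weak map $M\to N$ of connected matroids for which $M$ has no nontrivial decomposition.
Such a map is not a composition of tropical weak maps.
\end{remark}

\subsection{Integrating over the orthant}
Fix a valuation $\nu$ on $M$. By a {\bf chain} in a subset $R\subset E$, we mean a sequence $\bJ=(J_1,\ldots,J_k)$ with $k\geq 0$ and
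$\varnothing\neq J_1\subsetneq\cdots\subsetneq J_k\subseteq R$. We write $|\bJ|:=k$, and we always put $J_0:=\varnothing$ and $J_{k+1}:=E$.
For any matroid $N$ on $E$, let
$$N\langle\bJ\rangle:=N^{J_1}_{J_0}\sqcup\cdots\sqcup N^{J_{k+1}}_{J_k}.$$
Given $w\in\Z^E$ and a chain $\bJ$ in $E$, consider the relatively open $k$-simplex
$$\sigma(w,\bJ):=\Big\{w-\sum_{i=1}^k\lambda_iv_{J_i}\;\Big|\;\lambda_i>0\text{ and }\sum_{i=1}^k\lambda_i<1\Big\}.$$
Each $u\in\R^E$ lies in exactly one of these: $w$ is obtained by rounding $u$ up, and $\bJ$ records the level sets of $w-u$.
For a positive integer $n$, the cube $[0,n]^E$ is the union of those $\sigma(w,\bJ)$ for which $w\in\{0,\ldots,n\}^E$ and $\bJ$ is a chain in
$\supp w:=\{e\mid w_e\neq 0\}$.

\begin{lemma}\label{constant}
For every $u\in\sigma(w,\bJ)$, we have $M[u]=M[w]\langle\bJ\rangle$.
\end{lemma}

\begin{proof}
For any $a,b\in E$, the number $u_a-u_b$ differs from the integer $w_a-w_b$ by less than $1$, and the sign of the difference depends only on $\bJ$.
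Since $\nu$ takes integer values, the criterion \eqref{local} shows that $M[u]$ is constant on $\sigma(w,\bJ)$.
We may therefore assume that every $\lambda_i$ is very small. Then the bases of $M[u]$ are the bases of $M[w]$ that maximize $\sum\lambda_i|B\cap J_i|$,
and we conclude by \eqref{face}.
\end{proof}

Let $g$ be a permutation of $E$ that preserves $M$ and $\nu$. Until Section \ref{sec:characters}, we will only need the case in which $g$ is the identity.

\begin{proposition}\label{Euler}
For all sufficiently large $n$, we have
$$1_{\Delta(M)}=\sum_{w}\;\sum_{\bJ}\;(-1)^{|\bJ|}\,1_{\Delta(M[w]\langle\bJ\rangle)}$$
as functions on the fixed subspace $(\R^E)^g$. Here $w$ ranges over the $g$-fixed elements of $\{0,\ldots,n\}^E$, and $\bJ$ over the chains of $g$-stable sets in $\supp w$.
\end{proposition}

\begin{proof}
Both sides vanish outside of $\Delta(M)$, so let $x\in\Delta(M)$ be fixed by $g$. Put
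$$D_x:=\{u\in\R^E\mid x\in\Delta(M[u])\}.$$
Let $\hat\nu(x)$ be the minimum of $\sum\mu_B\,\nu(B)$ over all ways to write $x$ as a convex combination $\sum\mu_Bv_B$.
For any $u$, the number $\hat\nu(x)+\langle u,x\rangle$ is at least $\min_B\big(\nu(B)+u(B)\big)$, with equality if and only if $x$ is a convex combination of minimizers.
Hence
$$D_x=\{u\mid\hat\nu(x)+\langle u,x\rangle\leq\nu(B)+u(B)\text{ for every basis $B$}\}.$$
This is a polyhedron, and it is nonempty by linear programming duality. It is stable under $g$, so it contains a fixed point.
It is also stable under translation by $\R v_E$, so it contains a fixed point with non-negative coordinates.
Only finitely many sets $D_x$ occur, since there are only finitely many matroids on $E$.
Thus we can choose $n$ so large that $D_x\cap[0,n]^E\cap(\R^E)^g$ is a nonempty polytope for every $x$.

A simplex $\sigma(w,\bJ)$ contains a fixed point if and only if $g$ fixes $w$ and each $J_i$, in which case the simplex is fixed pointwise.
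By Lemma \ref{constant}, our polytope is the disjoint union of those simplices indexed by the sum for which $x\in\Delta(M[w]\langle\bJ\rangle)$.
The value of the right-hand side at $x$ is therefore the Euler characteristic of a nonempty polytope, which is $1$.
\end{proof}

\section{The \boldmath{$Z$}-polynomial}
We now state and prove our main result.

\subsection{The statement}
For a matroid $N$ on $E$ and a subset $R\subset E$, define
\begin{equation}\label{ell}
\ell_{N,R}(t):=\sum_{\bJ}(-1)^{|\bJ|}Z_{N\langle\bJ\rangle}(t),
\end{equation}
where the sum is over all chains in $R$. In particular, $\ell_{N,\varnothing}(t)=Z_N(t)$.
When $R$ contains no loops, this is the local $h$-polynomial that \cite{BHMPW3} attaches to the inclusion of $N^R$ into $N$; see Proposition \ref{local character}.
Let $\cG_d$ be the set of polynomials of the form $\sum_{i\leq d/2}\gamma_i\,t^i(1+t)^{d-2i}$ with $\gamma_i\in\N$.
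Such polynomials are called {\bf \boldmath{$\gamma$}-positive}. Their coefficients are non-negative, symmetric, and unimodal.

\begin{theorem}\label{main}
Let $\nu$ be a valuation on a matroid $M$ of rank $d$. Then
$$Z_M(t)=\sum_{w\in\N^E}\ell_{M[w],\,\supp w}(t).$$
Every term of the sum lies in $\cG_d$, and all but finitely many are zero.
In particular, for every tropical weak map $M\to N$, we have $Z_M(t)-Z_N(t)\in\cG_d$, and therefore $Z_M(t)\geq Z_N(t)$.
\end{theorem}

\begin{example}
In Example \ref{oct1}, let $\nu$ take the value $1$ on $\{3,4\}$ and $0$ on the other bases, so that $M[0]=N$.
For $w=(1,1,0,0)$, we have $M[w]=N'$. The set $\{1,2\}$ has three chains of length one and two of length two, so
$$\ell_{N',\{1,2\}}(t)=(1+3t+t^2)-3(1+t)^2+2(1+t)^2=t.$$
This is the only nonzero term with $w\neq 0$.
\end{example}

\begin{example}
Let $M$ be the non-Fano matroid, realized by the nonzero vectors of $\{0,1\}^3\subset\Q^3$, and let $\nu$ be the $2$-adic valuation.
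Then $M[0]$ is the Fano matroid, which has one additional three-point line $H$.
For $w=v_{E\setminus H}$, the matroid $M[w]$ has simplification $U_{3,4}$, and its local term is
$Z_{U_{3,4}}(t)-(1+t)Z_{U_{2,3}}(t)=2t(1+t)$. The theorem reads
$$1+9t+9t^2+t^3=(1+7t+7t^2+t^3)+2t(1+t).$$
\end{example}

\subsection{Positivity}
The case $R=\varnothing$ of the next proposition is the $\gamma$-positivity of the $Z$-polynomial, which was deduced from Theorem \ref{deletion} in \cite{FMSV}.
We use the same induction.

\begin{proposition}\label{positive}
For any matroid $N$ of rank $d$ and any $R\subset E$, we have $\ell_{N,R}(t)\in\cG_d$.
\end{proposition}

\begin{proof}
We use induction on $|E\setminus R|$. Suppose first that $R=E$. If $E$ is empty, then $\ell_{N,R}(t)=1$.
Otherwise, appending $E$ to a chain that does not contain it changes the sign but not the matroid $N\langle\bJ\rangle$, so $\ell_{N,R}(t)=0$.

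Now choose $e\in E\setminus R$. Sorting the chains by their largest member and using multiplicativity, we obtain
\begin{equation}\label{sorted}
\ell_{N,R}(t)=\sum_{J\subset R}c(N^J)\,Z_{N_J}(t),
\end{equation}
where the polynomial $c(N^J)$ depends only on the restriction $N^J$.
If $e$ is a coloop of $N$, then it is a coloop of every $N_J$, and
$$\ell_{N,R}(t)=(1+t)\,\ell_{N\setminus e,R}(t)\in(1+t)\,\cG_{d-1}\subset\cG_d.$$

If $e$ is not a coloop of $N$, then it is not a coloop of any $N_J$. We have
$\cS_e(N_J)=\{F\setminus J\mid J\subset F\in\cS_e(N)\}$, and the corank of $F\setminus J$ in $N_J$ equals that of $F$ in $N$.
Thus Equation \eqref{Zdel} says that
$$Z_{N_J}(t)=Z_{(N\setminus e)_J}(t)+\sum_{J\subset F\in\cS_e(N)}\tau(N_{F\cup e})\,t^{(\crk F)/2}Z_{N^F_J}(t).$$
We substitute this into Equation \eqref{sorted} and exchange the two sums. Since $N\setminus e$ and $N^F$ have the same restriction to $J$ as $N$ does, the result is
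$$\ell_{N,R}(t)=\ell_{N\setminus e,R}(t)+\sum_{F\in\cS_e(N)}\tau(N_{F\cup e})\,t^{(\crk F)/2}\,\ell_{N^F,R\cap F}(t).$$
The inductive hypothesis applies to every local polynomial on the right.
The integer $\tau(N_{F\cup e})$ is non-negative, and it vanishes unless $\crk F=2j$ is even. As $t^j\cG_{d-2j}\subset\cG_d$, every term lies in $\cG_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the valuative invariant $Z$ to Proposition \ref{Euler}, with $g$ equal to the identity. For all large $n$, this gives
$$Z_M(t)=\sum_{w\in\{0,\ldots,n\}^E}\ell_{M[w],\,\supp w}(t).$$
Every term lies in $\cG_d$ by Proposition \ref{positive}. The sum does not change when $n$ grows, so the terms outside of a large cube vanish.
Finally, the term $w=0$ is $Z_{M[0]}(t)$.
\end{proof}

For a linear subspace $V\subset\CC^E$, the {\bf arrangement Schubert variety} $Y_V$ is the closure of $V$ in $(\mathbb{P}^1)^E$.
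Its intersection cohomology vanishes in odd degree, and $\sum_i t^i\dim\IH^{2i}(Y_V)$ is the $Z$-polynomial of the matroid of $V$ \cite[Section 7]{PXY}.

\begin{corollary}\label{semicont}
For each $i$, the function $V\mapsto\dim\IH^{i}(Y_V)$ is lower semicontinuous in the Zariski topology on the Grassmannian of $d$-dimensional subspaces of $\CC^E$.
\end{corollary}

\begin{proof}
The function is constant on each of the finitely many matroid strata. If $V'$ lies in the closure of the stratum of $M$, then there is a
$\CC[[s]]$-point of the Grassmannian with special point $V'$ and generic point in that stratum.
By Example \ref{examples}(1) and Theorem \ref{main}, the value at $V'$ is at most the value on the stratum.
\end{proof}

\begin{remark}\label{negative}
The formula in Theorem \ref{main} remains true if we replace $Z$ by $P$ throughout, but Proposition \ref{positive} does not.
For $N=U_{4,5}$ and $|R|=3$, the local term is
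$$P_{U_{4,5}}(t)-3P_{U_{3,4}}(t)+3P_{U_{2,3}}(t)-P_{U_{1,2}}(t)=(1+5t)-3(1+2t)+3-1=-t.$$
\end{remark}

\section{Characters}\label{sec:characters}
Here we lift Theorem \ref{main} to an isomorphism of representations.

\subsection{The local representations}
Let $N$ be a matroid on $E$ and let $R\subset E$. Then $A:=\HH(N^R)$ is a subalgebra of $\HH(N)$, and we regard $\IH(N)$ as an $A$-module.
We will use the decomposition theorem of \cite[Section 1.4]{BHMPW3}, which says that this module is a direct sum of shifts of the modules $\IH(N^G)$,
where $G$ ranges over the flats of $N^R$.

If $R$ contains a loop of $N$, put $L(N,R):=0$. Otherwise, put $L(N,R):=L_\varnothing(\IH(N))$, computed over $A$.
This graded vector space is functorial for isomorphisms of pairs $(N,R)$, and $L(N,\varnothing)=\IH(N)$.

\begin{proposition}\label{local character}
Let $g$ be an automorphism of $N$ that preserves $R$. The graded trace of $g$ on $L(N,R)$ is
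$\sum_{\bJ}(-1)^{|\bJ|}Z^g_{N\langle\bJ\rangle}(t)$, where the sum is over the chains of $g$-stable sets in $R$.
\end{proposition}

\begin{proof}
Let $X=\IH(N)$. By (IH3), we have a canonical isomorphism $L_G(X)\cong L(N_G,R\setminus G)$ for each flat $G$ of $N^R$. Consider the map
$$\bigoplus_G\Hom_A\big(\IH(N^G),X\big)\to\bigoplus_GL_G(X)$$
that takes a homomorphism $f$ of any degree to the class of $f(y_G)$. It is $g$-equivariant, and it is surjective by the decomposition theorem and Lemma \ref{Fitting}.
By averaging, we may choose a $g$-equivariant graded section that respects the index $G$. Evaluation then gives a $g$-equivariant map of $A$-modules
$$\bigoplus_GL_G(X)\otimes\IH(N^G)\to X$$
that is bijective after applying any $L_G$. Its source and target are isomorphic modules, so it is an isomorphism by Lemma \ref{Fitting}.

Write $\ell^g_{N,R}(t)$ for the graded trace on $L(N,R)$. If $J\subset R$ is not a flat of $N^R$, then $R\setminus J$ contains a loop of $N_J$.
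Taking traces therefore yields
$$Z^g_N(t)=\sum_{J\subset R,\;gJ=J}Z^g_{N^J}(t)\,\ell^g_{N_J,R\setminus J}(t).$$
The term $J=\varnothing$ is $\ell^g_{N,R}(t)$. Solving for it, the proposition follows by induction on $|R|$.
\end{proof}

\subsection{The equivariant formula}
\begin{theorem}\label{equivariant}
Let $\Gamma$ be a group of permutations of $E$ that preserve $M$ and a valuation $\nu$. There is an isomorphism of graded representations of $\Gamma$
$$\IH(M)\;\cong\;\bigoplus_{w\in\N^E}L\big(M[w],\supp w\big).$$
In particular, $\IH(M[0])$ is isomorphic to a direct summand of $\IH(M)$ as a graded representation of $\Gamma$.
\end{theorem}

\begin{proof}
By Proposition \ref{local character} and Theorem \ref{main}, the right-hand side is finite dimensional. We compare the graded traces of an element $g\in\Gamma$.
In view of Propositions \ref{Euler} and \ref{local character}, it suffices to prove the following claim:
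on $g$-invariant matroids $N$ of rank $d$ on $E$, the function $N\mapsto Z^g_N(t)$ respects all linear relations among the indicator functions of the polytopes
$\Delta(N)^g:=\Delta(N)\cap(\R^E)^g$.

Given $g$-stable sets $S_0\subsetneq\cdots\subsetneq S_r=E$ and integers $k_0,\ldots,k_r$, let $\psi(N)$ be $1$ if each $S_i$ is a flat of rank $k_i$, and $0$ otherwise.
Unwinding the recursion in (IH4) expresses $Z^g_N(t)$ as a linear combination of such functions, with coefficients in $\Z[t]$ that do not depend on $N$.
So it is enough to prove the claim for $\psi$.

Let $\phi(x):=\sum_ix(S_i)$, and for a polytope $Q$ let $Q_\phi$ be the face on which $\phi$ is maximized.
The sets $S_i$ are all flats if and only if each minor $N^{S_{i+1}}_{S_i}$ is loopless. By \eqref{face}, it follows that $\psi(N)=1$ if and only if $\Delta(N)_\phi$ meets the polyhedron
$$C:=\{x\mid x(S_i)=k_i\text{ for all $i$, and }x_e\geq 2^{-|E|}\text{ for all }e\notin S_0\}.$$
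In this case, the average of the vertices of $\Delta(N)_\phi$ lies in $C$.
That average is fixed by $g$, so $\psi(N)$ equals the Euler characteristic of $(\Delta(N)^g)_\phi\cap C$.
The operation $Q\mapsto Q_\phi$ preserves linear relations among indicator functions \cite[Theorem 4.6]{McMullen}, as do intersecting with $C$ and taking Euler characteristics.
This proves the claim.
\end{proof}

\section{The Kazhdan--Lusztig polynomial}
Because of Remark \ref{negative}, the polynomial $P_M(t)$ calls for other methods. We give two of them.

\subsection{Faces}
Let $M$ be loopless and let $F$ be a nonempty proper flat. We need two graded algebra homomorphisms from \cite[Sections 2 and 3]{BHMPW1}.
The first is the composition of the pullbacks for deleting the elements of $E\setminus F$:
$$\theta\colon\CH(M^F)\to\CH(M),\qquad\theta(y_e)=y_e.$$
The second is the pullback
$$\varphi\colon\CH(M)\to\uCH(M_F)\otimes\CH(M^F),$$
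which takes $y_e$ to $1\otimes y_e$ if $e\in F$ and to zero otherwise. Here $\uCH(M_F)$ is the Chow ring, that is, the quotient of $\CH(M_F)$ by the classes $y_e$.
Let $\rho\colon\CH(M)\to\uCH(M_F)$ be the component of $\varphi$ that has degree zero in the second factor.
On generators, $\rho$ agrees with the map induced by the surjective pullback $\CH(M)\to\CH(M_F)$, whose kernel is the annihilator of $y_F$. Hence
\begin{equation}\label{kernel}
\ker\rho=\Ann(y_F)+\mm\CH(M).
\end{equation}

\begin{theorem}\label{Kalai}
For any matroid $M$ and any $F\subset E$, we have $P_M(t)\geq P_{M^F}(t)\,P_{M_F}(t)$.
Consequently, $P_M(t)\geq P_N(t)$ whenever $\Delta(N)$ is a face of $\Delta(M)$.
\end{theorem}

\begin{proof}
The right-hand side is zero unless $M$ is loopless and $F$ is a flat, and we may assume that $F$ is nonempty and proper.
Let $W:=\rho(\IH(M))$. Since $\IH(M)$ is a direct summand of $\CH(M)$, Equation \eqref{kernel} and (IH3) show that $W\cong\IH(M_F)_\varnothing$.
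Put $X:=W\otimes\IH(M^F)$. Composing $\varphi$ with a graded linear projection $\uCH(M_F)\to W$ and a module projection $\CH(M^F)\to\IH(M^F)$, we obtain a map of $\HH(M)$-modules
$$f\colon\IH(M)\to X.$$
It is enough to show that $f$ is surjective, since $\IH(M)_\varnothing$ will then surject onto $X/\mm X=W\otimes\IH(M^F)_\varnothing$.

Choose a graded linear section $b\mapsto\tilde b$ of $\rho\colon\IH(M)\to W$ and a module projection $\pi\colon\CH(M)\to\IH(M)$. Define
$$s\colon X\to\IH(M),\qquad s(b\otimes u):=\pi\big(\tilde b\,\theta(u)\big).$$
This is a map of $\HH(M^F)$-modules. The class $y_F$ kills everything of positive degree in $\CH(M^F)$, so
$$f\big(s(b\otimes y_F)\big)=f(y_F\tilde b)=\rho(\tilde b)\otimes y_F=b\otimes y_F.$$
Thus the endomorphism $f\circ s$ of the $\HH(M^F)$-module $X$ is the identity on $L_F(X)$, and $L_G(X)=0$ for $G\neq F$.
By Lemma \ref{Fitting}, $f\circ s$ is bijective, so $f$ is surjective.
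The second statement follows by iteration, because every face has the form \eqref{face}.
\end{proof}

\begin{corollary}\label{tree}
Let $N$ be a face of a decomposition $\cN$ of $M$, not necessarily regular. Then $\tau(M)\geq\tau(N)$.
If every internal face of $\cN$ has codimension at most one, then $P_M(t)\geq P_N(t)$.
\end{corollary}

\begin{proof}
By valuativity and \cite[Theorem 3.5]{AFR}, we have $P_M(t)=\sum(-1)^{\operatorname{codim}N'}P_{N'}(t)$, summed over the internal faces $N'$.
Non-maximal faces are disconnected, and $\tau$ vanishes on disconnected matroids by multiplicativity and the degree bound.
So $\tau(M)$ is the sum of $\tau$ over the maximal faces, which gives the first statement.

For the second, form the graph whose vertices are the maximal faces and whose edges are the internal faces of codimension one.
It is connected, and applying the same relation to the constant invariant $1$ shows that it is a tree.
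Root it at a maximal face $N_0$ with $\Delta(N)\subset\Delta(N_0)$, and pair every other vertex with the edge that leads toward the root.
By Theorem \ref{Kalai}, each pair contributes a non-negative amount to the sum, and $P_M(t)\geq P_{N_0}(t)\geq P_N(t)$.
\end{proof}

For example, the second statement applies to the relaxation of a stressed flat of any rank \cite[Section 3.3]{EMPV}.

\subsection{Arbitrary weak maps}
Let $W_k(M)$ be the number of flats of rank $k$. If $M$ is loopless of rank $d\geq 3$, then the linear coefficient of $P_M(t)$ is $W_{d-1}(M)-W_1(M)$ \cite{EPW}.
For a loopless matroid $M$ of rank $r\geq 2$ on $E$, consider the symmetric bilinear form
$$q_M(x,x'):=\sum_{B}\;\sum_{a\neq b\in B}x_ax'_b$$
on $\R^E$, where the outer sum is over bases and the inner sum is over ordered pairs.
Up to the factor $(r-2)!$, this is the degree of $(\sum x_ey_e)(\sum x'_ey_e)(\sum y_e)^{r-2}$. It therefore has two properties.
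\begin{itemize}
\item[(Q1)] If $x$ sums to zero on every parallel class, then $q_M(x,x')=0$ for all $x'$.
\item[(Q2)] If $q_M(x,v_E)=0$, then $q_M(x,x)\leq 0$, with equality only if $x$ sums to zero on every parallel class.
\end{itemize}
The second is the Hodge--Riemann relation (IH2) for $\HH^1(M)\subset\IH^1(M)$.
Our use of these forms is modeled on the proof of the Graham--Pollak theorem \cite{GP}.

\begin{theorem}\label{linear}
For any weak map $M\to N$ of loopless matroids of rank $d\geq 3$, we have
$$W_{d-1}(M)-W_1(M)\;\geq\; W_{d-1}(N)-W_1(N).$$
\end{theorem}

\begin{proof}
Elements that are parallel in $M$ are parallel in $N$, so we may assume that $M$ is simple.
Let $K\subset\R^E$ consist of the vectors that sum to zero on every parallel class of $N$. Then $\dim K=W_1(M)-W_1(N)$.

Say that a hyperplane $H$ of $M$ {\bf lies over} a hyperplane $G$ of $N$ if $G$ is the closure of $H$ in $N$.
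Each basis of $N^G$ is independent in $M$, so it is contained in a unique hyperplane $H$ of $M$, and $H$ lies over $G$ because $\rk_NH\leq d-1$.
Thus the bases of $N^G$ are partitioned by the matroids $N^H$ with $H$ over $G$, and
\begin{equation}\label{partition}
q_{N^G}=\sum_{H\text{ over }G}q_{N^H},
\end{equation}
where we pull all forms back to $\R^E$.
Define a linear map $\lambda$ from $K$ to the space of functions on hyperplanes of $M$ by
$$\lambda(x)_H:=\begin{cases}q_{N^H}(x,v_E)&\text{if $H$ lies over a hyperplane of $N$,}\\ x(H)&\text{otherwise.}\end{cases}$$
By \eqref{partition} and (Q1), we have $\sum_{H\text{ over }G}\lambda(x)_H=0$ for every $G$.
These equations have disjoint nonempty supports, so the image of $\lambda$ has dimension at most $W_{d-1}(M)-W_{d-1}(N)$.
It remains to show that $\lambda$ is injective.

Suppose that $\lambda(x)=0$. For $H$ over $G$, (Q2) gives $q_{N^H}(x,x)\leq 0$, and these numbers add up to $q_{N^G}(x,x)=0$.
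So each of them is zero, and (Q2) gives $x(H)=0$. Hence $x(H)=0$ for every hyperplane of $M$.
Let $F$ be a flat of $M$ of corank at least $2$, and let $F_1,\ldots,F_m$ be the flats that cover it. Then $m\geq 2$ and the sets $F_i\setminus F$ partition $E\setminus F$, so
$$(m-1)\,x(F)=x(F_1)+\cdots+x(F_m)-x(E).$$
If $x(E)>0$, then downward induction gives $x(F)<0$ for all such $F$, which is absurd for $F=\varnothing$. The same argument applies to $-x$, so $x(E)=0$.
Now downward induction gives $x(F)=0$ for every flat. Since $M$ is simple, $x=0$.
\end{proof}

\begin{corollary}
For any weak map $M\to N$, the polynomial $P_M(t)-P_N(t)$ has non-negative coefficients in degrees at most $1$,
and $Z_M(t)-Z_N(t)$ has non-negative coefficients in degrees at most $2$.
In particular, Conjecture \ref{conj} holds in rank at most $4$. In rank $5$, the inequality for $Z$-polynomials holds for all weak maps,
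and the inequality for Kazhdan--Lusztig polynomials holds for tropical ones.
\end{corollary}

\begin{proof}
The statement about $P$ is trivial if $N$ has a loop or $d\leq 2$, and otherwise it is Theorem \ref{linear}.
For each flat $G$ of $N$, choose a basis $I$ of $N^G$, and let $M(G)$ be the restriction of $M_I$ to $E\setminus G$.
Every basis of $N_G$ is a basis of $M_I$. Hence we have a weak map $M(G)\to N_G$, and we can delete the elements of $G\setminus I$ from $M_I$ without ever deleting a coloop.
Applying Equation \eqref{Pdel} once for each of these elements, we find that
$$\sum_{I\subset S\subset G}t^{\rk_MS}P_{M_S}(t)\;\geq\; t^{\rk_NG}P_{M(G)}(t).$$
Every set $S$ in this sum has closure $G$ in $N$, so the sums for different flats $G$ have no terms in common. Therefore
$$Z_M(t)-Z_N(t)\;\geq\;\sum_Gt^{\rk_NG}\big(P_{M(G)}(t)-P_{N_G}(t)\big).$$
By the degree bound, only constant and linear coefficients of Kazhdan--Lusztig polynomials contribute to the right-hand side in degrees at least $d-2$.
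The statement about $Z$ now follows by symmetry. The remaining assertions follow from the degree bound, symmetry, and Corollary \ref{tree}.
\end{proof}

\section{Functors}
As in \cite{EMPV}, let $\cM(E)$ be the category of matroids on $E$, in which a morphism is a permutation of $E$ followed by a weak map.
A functor $\Phi$ from $\cM(E)$ to graded vector spaces over $\Q$ makes each $\Phi(M)$ into a representation of $\Aut(M)$.
We say that $\Phi$ {\bf lifts} $\IH$ if this representation is isomorphic to $\IH(M)$ for all $M$, and that $\Phi$ lifts $\IH_\varnothing$
if it is isomorphic to $\IH(M)_\varnothing$ for all loopless $M$.
Theorem \ref{equivariant} provides a surjection $\IH(M)\to\IH(M[0])$ that is equivariant for the symmetries of $\nu$.
We finish by showing that surjections cannot be chosen compatibly with composition.

\begin{theorem}\label{no functor}
\begin{enumerate}
\item If $|E|=4$ and $\Phi$ lifts $\IH$, then $\Phi$ takes some tropical weak map to a map that is not surjective.
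\item If $|E|=5$ and $\Phi$ lifts $\IH_\varnothing$, then the same conclusion holds. Moreover, $\Phi$ is not valuative in the sense of \cite{EMPV}.
\end{enumerate}
\end{theorem}

\begin{proof}
We only use the degree one part $\Phi^1$.
For the first statement, let $M_i$ be the rank $2$ matroid whose bases are the pairs containing $i$, and let $M_{ij}$ have $\{i,j\}$ as its only basis.
We have tropical weak maps $U_{2,4}\to M_i\to M_{ij}$, and $\Phi^1$ takes these three matroids to spaces of dimensions $4$, $2$, and $2$.
If all of the induced maps were surjective, then $\Phi^1(U_{2,4})\to\Phi^1(M_i)$ would have the same kernel as $\Phi^1(U_{2,4})\to\Phi^1(M_{ij})$.
This kernel would then be independent of $i$, so it would be a $2$-dimensional subrepresentation of the permutation representation $\Q^4$ of $\fS_4$. There is no such subrepresentation.

For the second statement, (IH4) shows that, for a loopless matroid of rank $3$, the character of $\Phi^1$ is the permutation character on lines minus the permutation character on points.
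We may thus identify $V:=\Phi^1(U_{3,5})$ with the span of symbols $[ij]$ for unordered pairs, modulo the five relations $\sum_{j\neq i}[ij]=0$.

For $c\in\{3,4,5\}$, let $M_c$ be the rank $3$ matroid whose only non-basis is $\{1,2,c\}$. Its automorphism group is $\fS_3\times\fS_2$.
Write $\alpha$ for the $2$-dimensional irreducible character of $\fS_3$ and $\epsilon$ for the sign character of $\fS_2$. The character of $\Phi^1(M_c)$ is
$$2+(1+\alpha)(1+\epsilon)-(1+\alpha)-(1+\epsilon)=1+\alpha\epsilon.$$
The span of $[12]-[1c]$ and $[12]-[2c]$ in $V$ is a quotient of the representation with character $\alpha$, so by Schur's lemma it maps to zero in $\Phi^1(M_c)$.

Let $N$ be obtained from $U_{3,5}$ by making $1$ and $2$ parallel. Then $\dim\Phi^1(N)=2$, and the weak map $U_{3,5}\to N$ factors through every $M_c$.
It follows that the seven symbols involving $1$ or $2$ have the same image in $\Phi^1(N)$.
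The relation for $i=1$ shows that this image is zero, and the relations for $i=3,4,5$ then kill $[34]$, $[35]$, and $[45]$.
So the map $V\to\Phi^1(N)$ is zero.

Finally, the hyperplane $x_1+x_2=1$ cuts $\Delta(U_{3,5})$ into $\Delta(N)$ and a second base polytope $\Delta(N')$.
They meet along the base polytope of $U_{1,2}\sqcup U_{2,3}$, on which $\Phi^1$ vanishes.
If $\Phi$ were valuative, then $V\to\Phi^1(N)\oplus\Phi^1(N')$ would be an isomorphism, which it is not.
\end{proof}

\begin{remark}
In rank $2$, the space $\IH^1(M)$ has a basis indexed by the flats of rank $1$. So the first statement may seem to conflict with \cite[Section 8.1]{EMPV},
where a weak map sends a flat to its closure if the rank is preserved and to zero otherwise.
Those maps are surjective, but they do not always compose.
Starting from $U_{2,3}$, make $1$ parallel to $2$ and then make $1$ a loop: the flat $\{1\}$ survives both steps, but the direct map kills it.
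The numerical inequalities in \cite[Section 8.4]{EMPV} use only one weak map at a time, and they are unaffected.
\end{remark}

\begin{thebibliography}{BHMPW3}
\small
\bibitem[AFR]{AFR} F.~Ardila, A.~Fink, and F.~Rinc\'on, \emph{Valuations for matroid polytope subdivisions}, Canad. J. Math. \textbf{62} (2010).
\bibitem[AS]{AS} F.~Ardila and M.~Sanchez, \emph{Valuations and the Hopf monoid of generalized permutahedra}, Int. Math. Res. Not. (2023).
\bibitem[BHMPW1]{BHMPW1} T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022).
\bibitem[BHMPW2]{BHMPW2} T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, J. Amer. Math. Soc., to appear; arXiv:2010.06088.
\bibitem[BHMPW3]{BHMPW3} T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.
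\bibitem[BM]{BM} T.~Braden and R.~MacPherson, \emph{Intersection homology of toric varieties and a conjecture of Kalai}, Comment. Math. Helv. \textbf{74} (1999).
\bibitem[BV]{BV} T.~Braden and A.~Vysogorets, \emph{Kazhdan--Lusztig polynomials of matroids under deletion}, Electron. J. Combin. \textbf{27} (2020).
\bibitem[DW]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992).
\bibitem[EMPV]{EMPV} B.~Elias, D.~Miyata, N.~Proudfoot, and L.~Vecchi, \emph{Categorical valuative invariants of polyhedra and matroids}, arXiv:2401.06869.
\bibitem[EPW]{EPW} B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016).
\bibitem[FMSV]{FMSV} L.~Ferroni, J.~Matherne, M.~Stevens, and L.~Vecchi, \emph{Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology}, Adv. Math. \textbf{449} (2024).
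\bibitem[FNV]{FNV} L.~Ferroni, G.~Nasr, and L.~Vecchi, \emph{Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids}, Int. Math. Res. Not. (2023).
\bibitem[FS]{FS} L.~Ferroni and B.~Schr\"oter, \emph{Valuative invariants for large classes of matroids}, J. Lond. Math. Soc. \textbf{110} (2024).
\bibitem[GP]{GP} R.~Graham and H.~Pollak, \emph{On the addressing problem for loop switching}, Bell System Tech. J. \textbf{50} (1971).
\bibitem[KNPV]{KNPV} T.~Karn, G.~Nasr, N.~Proudfoot, and L.~Vecchi, \emph{Equivariant Kazhdan--Lusztig theory of paving matroids}, Algebr. Comb. \textbf{6} (2023).
\bibitem[Kas]{Kashiwabara} K.~Kashiwabara, \emph{The weak-map order and polytopal decompositions of matroid base polytopes}, arXiv:1201.4662.
\bibitem[LNR]{LNR} K.~Lee, G.~Nasr, and J.~Radcliffe, \emph{A combinatorial formula for Kazhdan--Lusztig polynomials of sparse paving matroids}, Electron. J. Combin. \textbf{28} (2021).
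\bibitem[LM]{LM} G.~Liu and A.~Mason, \emph{$h$-vector inequalities under weak maps}, arXiv:2305.15600.
\bibitem[Luc]{Lucas} D.~Lucas, \emph{Weak maps of combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{206} (1975).
\bibitem[McM]{McMullen} P.~McMullen, \emph{Valuations on lattice polytopes}, Adv. Math. \textbf{220} (2009).
\bibitem[Mur]{Murota} K.~Murota, \emph{Matrices and matroids for systems analysis}, Springer, 2000.
\bibitem[PXY]{PXY} N.~Proudfoot, Y.~Xu, and B.~Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. \textbf{25} (2018).
\bibitem[Spe]{Speyer} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008).
\bibitem[Sta]{Stanley} R.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992).
\end{thebibliography}

\end{document}
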